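# Unitarity and the Range of the Background Field Approximation in Quantum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how accurately the Wheeler-DeWitt equation defines a unitary evolution in a minisuperspace of any dimension, and when this evolution reduces to the Schrödinger equation in one background. Expanding and contracting waves are separated by solving a Dirichlet problem on a short segment of imaginary time. No background is factorized and no expansion is made. Each branch then carries a unitary evolution, and the coupling between the branches is at most $p/\sinh(2\int p\,dy)$, where $p^2$ bounds from below the real part of the squared gravitational momentum on the segment. This bound does not otherwise depend on the matter content, and its exponent is optimal. From the unitary evolution we derive the background field approximation and its susceptibility correction, both with error bounds. When the matter energy is conserved, the error is bounded on both sides: the approximation holds if and only if the energy spread is small compared with the square root of the background action.

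## 1. Introduction

How accurately does the Wheeler-DeWitt (WDW) equation

$$\Psi''(x)+A(x)\Psi(x)=0 \tag{1}$$

describe a unitary evolution, and when is that evolution a Schrödinger equation in a single geometry? Here $x$ is a timelike minisuperspace coordinate, such as the logarithm of the scale factor $a$. The vector $\Psi(x)$ belongs to the Hilbert space $\mathcal H$ of all the other variables, heavy and light, and $A(x)$ contains their kinetic terms, the potentials and the matter hamiltonian.

Parentani [1] addressed the second question through the Hamilton-Jacobi action. He showed that the linear response of the gravitational action supplies the matter energy term, and that the next order is controlled by the susceptibility of the geometry. He argued that the resulting background field approximation (BFA) and the WKB approximation hold under the same conditions. He left open the construction of a background-free evolution when there are several heavy variables.

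The usual treatment factorizes a WKB wave and expands in the inverse Planck mass [2, 3]. Its corrections appear to violate unitarity, which is restored order by order by a suitable inner product [4]; see also [5]. Local control parameters for this scheme are compared in [6]. These works do not bound the remainder.

Massar and Parentani [7] avoid the factorization when the scale factor is the only heavy variable. They find a unitary regime wider than the BFA, provided backscattering into contracting universes is neglected. They estimate the backscattering by saddle points and treat multi-step processes only roughly.

Exponentially small transitions are also a classical subject of adiabatic theory [8, 9], including for Klein-Gordon systems [10]. Exact asymptotics are known for two isolated levels and for scalar reflection [11, 12]. These are statements about the limit of a small parameter, with constants that depend on the system. In cosmology one needs a bound that survives the addition of arbitrarily many interacting modes.

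We obtain three results.

1. In any number of variables, eq. (1) splits into two unitary evolutions, up to a coupling bounded in closed form with the optimal exponent (Theorem 1). This solves the problem left open in [1], away from turning points.
2. The BFA and its susceptibility correction follow from this evolution with controlled remainders (Theorem 2).
3. For conserved matter energy, the BFA holds if and only if $\Delta E\ll\sqrt M$, where $M$ is the background action in units of $\hbar$ (Theorem 3). A small relative spread $\Delta E/M$ is not enough.

The idea of defining positive frequencies by a Dirichlet problem on a Wick-rotated neighborhood of a slice is due to Gérard and Wrochna [13], who used it to construct analytic Hadamard states. We slide this neighborhood along the real axis and compute exactly by how much the splitting fails to be preserved. To our knowledge, this identity and the resulting bound are new.

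We proceed in three steps. Section 2 gives the background-free description. Section 3 introduces a background for a general matter hamiltonian. Section 4 finds the exact range of the BFA for conserved energy. Appendix A deals with unbounded operators.

## 2. The background-free description for general minisuperspace models

Let $x\in I=[x_0,x_1]$ and $d>0$. We write $\mathrm{Re}\,A=(A+A^\dagger)/2$ and make two assumptions.

* **(H1)** $A(z)$ is holomorphic near the rectangle $\mathrm{Re}\,z\in I$, $|\mathrm{Im}\,z|\le d$, and $A(\bar z)=A(z)^\dagger$.
* **(H2)** $\mathrm{Re}\,A(x-iy)\ge p(x,y)^2$ for $0\le y\le d$. The function $p\ge0$ is continuous and non-increasing in $y$, and $p(x,0)>0$.

We first take $A$ bounded. No estimate involves its norm, and Appendix A removes this restriction. As in [7, 14], probabilities are based on the conserved current

$$J(\Phi,\Psi)=\tfrac i2\big(\langle\Phi,\Psi'\rangle-\langle\Phi',\Psi\rangle\big). \tag{2}$$

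**Expanding and contracting waves**

Consider first a constant $A=p^2$. The expanding wave $e^{-ipx}$ decays along $z=x-iy$. The solution which vanishes at $y=d$ obeys $i\Psi'=p\coth(pd)\,\Psi$ at $y=0$. Up to terms of relative order $e^{-2pd}$, this is the condition for an expanding wave. We turn this observation into a definition.

Dots denote derivatives in $y$. For each real $x$, set

$$\ddot u=A(x-iy)\,u,\quad u(0)=f,\quad u(d)=0,\qquad \Omega(x)f=-\dot u(0),\qquad \Gamma=\mathrm{Re}\,\Omega . \tag{3}$$

We shall see that $\Omega$ is well defined and that $\Gamma>0$. The expanding and contracting wave functions are

$$\psi_+=\tfrac12\Gamma^{-1/2}(\Omega^\dagger\Psi+i\Psi'),\qquad \psi_-=\tfrac12\Gamma^{-1/2}(\Omega\Psi-i\Psi'). \tag{4}$$

They determine the Cauchy data through

$$\Psi=\Gamma^{-1/2}(\psi_++\psi_-),\qquad i\Psi'=\Omega\Gamma^{-1/2}\psi_+-\Omega^\dagger\Gamma^{-1/2}\psi_- , \tag{5}$$

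and substitution gives $J(\Psi,\Psi)=\|\psi_+\|^2-\|\psi_-\|^2$. The definition is linear in $\Psi$. It refers to no background, initial slice or asymptotic region.

**Theorem 1.** *Assume (H1) and (H2). There are unitary propagators $U_\pm(x,x_0)$ on $\mathcal H$ such that every solution of eq. (1) satisfies*

$$\|\psi_\pm(x)-U_\pm(x,x_0)\psi_\pm(x_0)\|\le(\cosh\theta-1)\,\|\psi_\pm(x_0)\|+\sinh\theta\,\|\psi_\mp(x_0)\|, \tag{6}$$

*where*

$$\theta=\int_{x_0}^{x}\frac{p(x',0)\;dx'}{\sinh\!\big(2\int_0^d p(x',y)\,dy\big)} . \tag{7}$$

*The exact propagator $\mathcal U$ of the pair $(\psi_+,\psi_-)$ obeys $\|\mathcal U-U_+\oplus U_-\|\le e^\theta-1$.*

In particular, an initially expanding wave of unit norm changes its squared norm by at most $\sinh^2\theta$.

*Proof.* **Step 1: comparison with a scalar equation.** Fix $x$, and let $\ddot s=p^2s$ with $s(d)=0$, $\dot s(d)=-1$. Let $u\neq0$ solve $\ddot u=A(x-iy)u$ with $u(d)=0$, and put $\rho=\|u\|$. Then

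$$\tfrac12\,\partial_y^2\rho^2=\|\dot u\|^2+\mathrm{Re}\langle u,Au\rangle\ge\|\dot u\|^2+p^2\rho^2 .$$

So $\rho^2$ is convex, and $\rho>0$ on $[0,d)$. Since $|\dot\rho|\le\|\dot u\|$, we also get $\ddot\rho\ge p^2\rho$.

The function $\dot\rho s-\rho\dot s$ is therefore non-decreasing. It vanishes at $d$, so it is non-positive. Hence $\rho/s$ is non-increasing, and its limit at $d$ is $\|\dot u(d)\|$. At $y=0$ this gives

$$\|u(0)\|\ge s(0)\,\|\dot u(d)\|,\qquad -\mathrm{Re}\langle u(0),\dot u(0)\rangle\ge\frac{|\dot s(0)|}{s(0)}\,\|u(0)\|^2 . \tag{8}$$

Now run the same argument from the other end, using the scalar solution with $\tilde s(0)=0$, $\dot{\tilde s}(0)=1$. The Wronskian gives $\tilde s(d)=s(0)$. Thus $\|u(d)\|\ge s(0)\|\dot u(0)\|$ whenever $u(0)=0$.

Let $Y(z,w)$ be the operator solution of eq. (1) in $z$ with $Y(w,w)=0$ and $\partial_zY(w,w)=1$. For $w=x-id$, we have just shown that $Y(x,w)$ and $Y(w,x)$ are bounded below by $s(0)$.

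Conservation of the Wronskian gives $Y(z,w)^\dagger=-Y(\bar w,\bar z)$. On the mirror segment $\mathrm{Re}\,A$ is unchanged, so the two adjoints obey the same lower bound. Both operators are thus invertible, the problem (3) has a unique solution, and

$$\|Y(x,w)^{-1}\|,\ \|Y(w,x)^{-1}\|\le\frac1{s(0)},\qquad \Gamma\ge\frac{|\dot s(0)|}{s(0)} . \tag{9}$$

**Step 2: an exact Riccati identity.** Put $\Omega(z,w)=i\,\partial_zY\,Y^{-1}$, so that $\Omega(x)=\Omega(x,x-id)$. At fixed $w$, eq. (1) gives $i\partial_z\Omega+\Omega^2=A$. The failure of $\Omega(x)$ to satisfy this equation therefore comes only from the motion of the end point:

$$R\equiv i\Omega'+\Omega^2-A=i\,\partial_w\Omega .$$

The operator $F=-\partial_wY$ is the solution with $F=1$ and $\partial_zF=0$ at $z=w$. Differentiating $\Omega(z,w)$ gives

$$i\partial_w\Omega=Q\,Y^{-1},\qquad Q=\partial_zF-\partial_zY\,Y^{-1}F .$$

Consider the solution $\zeta\mapsto F(\zeta,w)-Y(\zeta,w)Y(z,w)^{-1}F(z,w)$. It vanishes at $\zeta=z$ with derivative $Q$, and it equals $1$ at $\zeta=w$. Hence $Y(w,z)Q=1$, and

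$$R(x)=Y(w,x)^{-1}\,Y(x,w)^{-1},\qquad w=x-id . \tag{10}$$

**Step 3: the evolution.** Let $f_\pm=2\Gamma^{1/2}\psi_\pm$. Equation (1) and the definition of $R$ give

$$if_+'=\Omega^\dagger f_+-R^\dagger\Psi,\qquad if_-'=-\Omega f_-+R\Psi .$$

With $K=\frac12\Gamma^{-1/2}R\,\Gamma^{-1/2}$ and eq. (5), this becomes

$$i\psi_+'=h_+\psi_+-K^\dagger\psi_-,\qquad i\psi_-'=h_-\psi_-+K\psi_+, \tag{11}$$

where

$$h_+=\Gamma^{-1/2}\Omega^\dagger\Gamma^{1/2}+i(\Gamma^{-1/2})'\Gamma^{1/2}-K^\dagger,\qquad h_-=-\Gamma^{-1/2}\Omega\,\Gamma^{1/2}+i(\Gamma^{-1/2})'\Gamma^{1/2}+K .$$

Equations (11) are equivalent to eq. (1).

At a given $x$, choose Cauchy data with $\psi_-=0$ and $\psi_+$ arbitrary. Conservation of $J$ then reads $\mathrm{Im}\langle\psi_+,h_+\psi_+\rangle=0$. So $h_+$ is exactly hermitian, and likewise $h_-$. Let $U_\pm$ be the propagators they generate.

**Step 4: the size of the coupling.** By eqs. (9) and (10), $\|K\|\le1/(2s(0)|\dot s(0)|)$. Put $\alpha=ps$ and $\beta=-\dot s$. Since $p$ is non-increasing,

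$$\alpha(y)\ge\int_y^dp\,\beta,\qquad \beta(y)=1+\int_y^dp\,\alpha .$$

Iteration gives $\alpha(0)\ge\sinh\eta$ and $\beta(0)\ge\cosh\eta$, where $\eta=\int_0^dp\,dy$. Therefore

$$\|K(x)\|\le\frac{p(x,0)}{\sinh2\eta}. \tag{12}$$

Finally, expand the solution of eq. (11) in the Dyson series around $U_+\oplus U_-$. The term of order $n$ has norm at most $\theta^n/n!$. It is block diagonal for even $n$ and off-diagonal for odd $n$. Summing the series proves the theorem. ∎

The bound includes all the multi-step processes discussed in [7]. The splitting hardly depends on $d$, since $\partial_d\Omega=-R$ and $\|R\|\le s(0)^{-2}$.

We shall also apply eq. (4) to approximate solutions, writing $\psi[\Phi]$ for the resulting pair. If $\Phi''+A\Phi=r$, Duhamel's formula gives

$$\big\|\psi[\Phi](x)-\mathcal U(x,x_0)\,\psi[\Phi](x_0)\big\|\le e^{\theta}\int_{x_0}^x\|\Gamma^{-1/2}r\|\,dx' . \tag{13}$$

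Thus any truncated Born-Oppenheimer series evolves unitarily, up to its own residual and to terms of order $\theta$. When $\theta$ is exponentially small, no finite order of the expansion can violate unitarity.

**The relation with WKB waves**

Let $B=A(x)^{1/2}\ge p_0\ge1$. We add a regularity assumption.

* **(H3)** For $0\le y\le d$, we have $\mathrm{Re}\,A(x-iy)\ge bA(x)$ and $\|B^{-1}[A(x-iy)-A(x)]B^{-1}\|\le Ly$, with constants $b,L>0$.

**Proposition.** *Under (H1)-(H3), there is a constant $C$ depending only on $b,L,d$ such that $\|\Omega-B\|\le C$ and*

$$\big\|\psi_\pm-\tfrac12(B^{1/2}\Psi\pm iB^{-1/2}\Psi')\big\|\le\frac C{p_0}\big(\|B^{1/2}\Psi\|+\|B^{-1/2}\Psi'\|\big). \tag{14}$$

*Proof.* Let $u$ be as in eq. (3). For any $v$ with $v(d)=0$,

$$\langle v(0),\Omega f\rangle=\int_0^d\big(\langle\dot v,\dot u\rangle+\langle v,A(x-iy)u\rangle\big)\,dy . \tag{15}$$

The choice $v=u$ gives $\langle f,\Gamma f\rangle\ge b\int\|Bu\|^2dy$, and also $\Gamma\ge\sqrt b\,p_0$.

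Next choose $v=[\sinh((d-y)B)/\sinh(dB)]\,g$, and put $Z=\Omega-B\coth(dB)$. Integration by parts gives

$$\langle g,Zf\rangle=\int_0^d\langle v,[A(x-iy)-A(x)]u\rangle\,dy .$$

Since $\|Bv\|\le\|Be^{-yB}g\|$, we have $\int y^2\|Bv\|^2dy\le\frac14\|B^{-1/2}g\|^2$. Therefore

$$|\langle g,Zf\rangle|\le\frac{L}{2\sqrt b}\,\|B^{-1/2}g\|\,\langle f,\Gamma f\rangle^{1/2}.$$

Taking $g=f$ shows that $\langle f,\Gamma f\rangle\le C\|B^{1/2}f\|^2$. Inserting this back gives $\|B^{1/2}ZB^{-1/2}\|\le C$.

By Green's identity, $\Omega^\dagger$ is the map (3) associated with $A(x-iy)^\dagger$, which obeys the same hypotheses. Hence $\|B^{-1/2}ZB^{1/2}\|\le C$ as well, and the three-lines theorem gives $\|Z\|\le C$. Since $0\le B\coth(dB)-B\le1/d$, the first claim follows.

It implies $\|\Omega-\Gamma\|\le C$ and

$$\|\Gamma^{1/2}-B^{1/2}\|\le\frac{\|\Gamma-B\|}{\inf\Gamma^{1/2}+\inf B^{1/2}}\le Cp_0^{-1/2}.$$

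Insert these bounds in eq. (4), using $\Gamma^{-1/2}-B^{-1/2}=\Gamma^{-1/2}(B^{1/2}-\Gamma^{1/2})B^{-1/2}$. This gives eq. (14). ∎

The combinations in eq. (14) are, up to normalization, the WKB amplitudes used in [7]. So $\psi_\pm$ agree with them to order $1/p_0$, whatever the spread in matter energy.

**The exponent is optimal**

Take $A=\mu+x^2$ on the whole line, with $\mu\ge1$. In the rescaled variable $a$, this is an open radiation universe continued to $a<0$.

Choose $d=\sqrt\mu$ and $p^2=\mu+x^2-y^2$. Then $2\int_0^dp\,dy\ge\max(\pi\mu/2,\,2\sqrt\mu\,|x|)$. Splitting the integral (7) at $|x|=\pi\sqrt\mu/4$ gives

$$\theta\le C\mu\,e^{-\pi\mu/2}.$$

For $x^2\ge\mu$, (H3) holds with $b=1/2$ and $L=2$. So $\psi_\pm$ become the WKB amplitudes as $|x|\to\infty$. The exact backscattering amplitude of the parabolic barrier is $e^{-\pi\mu/2}$ [15].

The bound therefore has the exact exponent. The factor $2$ in eq. (7) cannot be increased, for any splitting that reduces to the WKB one at infinity.

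**Application to quantum cosmology**

Take $x=\ln a$ and the units of [1]. Consider

$$A(x)=\sum_{j=0}^6e^{jx}B_j,\qquad B_j\ge0,\qquad B_6\ge\Lambda/G^2>0 . \tag{16}$$

This form covers the following terms.

| $j$ | Contribution |
|---|---|
| 0 | kinetic terms of the anisotropies and of any number of scalar fields |
| 2 | radiation |
| 3 | dust |
| 4 | field gradients, and the curvature of the class A Bianchi models other than IX [16] |
| 6 | the cosmological constant and arbitrary non-negative scalar potentials |

Choose $d=1/4$. Then $\mathrm{Re}\,A(x-iy)\ge\cos(6y)\,A(x)$. The Cauchy-Schwarz inequality gives (H3) with $b=\cos\frac32$ and $L=6$.

We may take $p=P\sqrt{\cos6y}$, where $P=\sqrt\Lambda\,a^3/G$ is the de Sitter momentum. We have $\int_0^{\pi/2}\sqrt{\cos u}\,du=1.198\ldots$, and the part beyond $u=3/2$ is less than $0.013$. So $2\int_0^dp\,dy>0.39\,P$.

Using $dx=dP/3P$ in eq. (7), we find for the entire future of the slice $P=P_0$

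$$\theta\le\ln\coth(0.195\,P_0)\simeq2e^{-0.39\,P_0}. \tag{17}$$

This holds for any number of fields, with any masses and interactions of the form (16), and for any state. Closed models are covered at large $a$ by taking $p^2=(\Lambda a^6\cos6y-a^4)/G^2$.

## 3. The background field approximation for a general matter hamiltonian

We now introduce a background, after the evolution has been constructed. Let $X=(x,q)$, with $q\in\mathbb R^n$, be the heavy variables, so that $\mathcal H=L^2(\mathbb R^n;\mathcal H_m)$. Write

$$A=-\Delta_q+M^2W(X)+2M\,H(X). \tag{18}$$

As in [1], the smooth function $W$ includes the c-number matter energy which drives the background. The self-adjoint operator $H$ is the rest of the matter hamiltonian, multiplied by the lapse. The large number $M$ measures the background action and need not be $1/G$.

We assume (H1) and (H3) with $b,L,d$ independent of $M$, and $p_0\ge cM$. Then (H2) holds with $p=\sqrt b\,p_0$, we have $\Gamma\ge cM$, and $\theta$ is exponentially small in $M$. From now on $c$ and $C$ denote positive constants. They may depend on $b,L,d$, on the lower bound for $p_0/M$ and on the background, but not otherwise on $M$ or on the matter.

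**The background and the matter wave**

Indices are contracted with $\mathrm{diag}(1,-1,\dots,-1)$, and $\Box=\partial_x^2-\Delta_q$. Let $S$ and $D\ge0$ be smooth solutions of

$$\partial_\mu S\,\partial^\mu S=W,\qquad 2\partial_tD+D\,\Box S=0,\qquad \partial_t\equiv\partial^\mu S\,\partial_\mu . \tag{19}$$

They are defined near a compact tube of orbits which crosses $I$ without caustics. We require that $\omega=\partial_xS>0$, that $D$ be supported in the tube, and that the conserved flux be $\int\omega D^2dq=1$.

Along each orbit, let $\varphi$ solve the Schrödinger equation

$$i\partial_t\varphi=H\varphi,\qquad \varphi(x_0,q)=\xi,\qquad \|\xi\|=1 . \tag{20}$$

We assume that $\varphi$ is $C^2$ on the tube and lies in the domain of $H$. Let $\lambda\ge1$ be such that $\|\partial\varphi\|\le\lambda$ and $\|\partial\partial\varphi\|\le\lambda^2$ there. Then $\|H\varphi\|\le C\lambda$. The number $\lambda$ measures the energy, in excess of the background value, and the forces exerted by matter. It may grow with $M$.

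The BFA wave function and the associated approximate WDW solution are

$$\psi_B=e^{-iMS}\omega^{1/2}D\,\varphi,\qquad \Phi=M^{-1/2}e^{-iMS}D\,\varphi . \tag{21}$$

To discuss amplitudes, let $\tilde\Phi$ be built in the same way from a second state $\tilde\xi$, with the same $\lambda$. Let $\Psi$ be the exact solution with the Cauchy data of $\Phi$ at $x_0$. Finally, let $J_0$ and $J_1$ be the values of $J(\tilde\Phi,\Phi)$ at $x_0$ and $x_1$.

**Theorem 2.** *For all $x\in I$,*

$$\|U_+(x,x_0)\,\psi_B(x_0)-\psi_B(x)\|\le C\lambda^2/M . \tag{22}$$

*Moreover, the exact amplitude at $x_1$ satisfies*

$$\Big|J(\tilde\Phi,\Psi)-\tfrac12(J_0+J_1)-\frac iM\,\mathcal X(\tilde\xi,\xi)\Big|\le C\,\frac{\lambda^4}{M^2}, \tag{23}$$

*where $\mathcal X$ is the hermitian form*

$$\mathcal X(\tilde\xi,\xi)=\frac12\int dx\,dq\,\Big[D^2\langle\partial_\mu\tilde\varphi,\partial^\mu\varphi\rangle-D\,\Box D\,\langle\tilde\xi,\xi\rangle\Big]. \tag{24}$$

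*Proof.* Put $g=D\varphi$. By eqs. (19) and (20),

$$r=\Phi''+A\Phi=M^{-1/2}e^{-iMS}\,\Box g,\qquad \|r\|\le CM^{-1/2}\lambda^2 .$$

Equations (13) and (5) then give

$$\|\psi[\Phi](x)-\mathcal U\,\psi[\Phi](x_0)\|\le C\lambda^2/M,\qquad \|\Psi-\Phi\|\le C\lambda^2M^{-3/2}. \tag{25}$$

For eq. (22) we may assume $\lambda^2\le M$, since the left side is at most $2$. It remains to identify $\psi[\Phi]$.

For a smooth function $k(q)$, the Hamilton-Jacobi equation gives

$$(A-M^2\omega^2)\,e^{-iMS}kg=e^{-iMS}\big[2iM\nabla S\cdot\nabla+iM\Delta S-\Delta+2MH\big](kg).$$

The norm of this vector is at most $CM\lambda\|k\|_{C^2}$.

Let $V=e^{-iMS}kg$ with $k=1$ or $k=\omega$. For $\sigma>0$, let $k_\sigma=(M^2\omega^2+\sigma)^{-1}$, whose $C^2$ norm on the tube is at most $C/(M^2+\sigma)$. Then

$$(A+\sigma)^{-1}V-k_\sigma V=-(A+\sigma)^{-1}(A-M^2\omega^2)\,k_\sigma V$$

has norm at most $CM\lambda\,(M^2+\sigma)^{-2}$.

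For $\nu=\pm\frac14$, the integral representation of fractional powers gives

$$\big(A^\nu-(M\omega)^{2\nu}\big)V=-\frac{\sin\pi\nu}{\pi}\int_0^\infty\sigma^\nu\big[(A+\sigma)^{-1}-k_\sigma\big]V\,d\sigma=O(\lambda M^{2\nu-1}).$$

Now $i\Phi'=M^{1/2}e^{-iMS}\omega g+O(\lambda M^{-1/2})$. It follows that both $A^{1/4}\Phi$ and $iA^{-1/4}\Phi'$ equal $\psi_B+O(\lambda/M)$.

By eq. (14), $\psi[\Phi]=(\psi_B,0)+O(\lambda/M)$ on every slice. Together with eq. (25) and $\|\mathcal U-U_+\oplus U_-\|\le e^\theta-1$, this proves eq. (22).

For eq. (23) we use the device behind Kohn's variational principle [17]. Equation (2) gives

$$\partial_xJ(\tilde\Phi,\Psi)=-\tfrac i2\langle\tilde r,\Psi\rangle,\qquad \partial_xJ(\tilde\Phi,\Phi)=\tfrac i2\big(\langle\tilde\Phi,r\rangle-\langle\tilde r,\Phi\rangle\big).$$

Integrating over $I$, we obtain

$$J(\tilde\Phi,\Psi)-\tfrac12(J_0+J_1)=-\frac i4\int\big(\langle\tilde\Phi,r\rangle+\langle\tilde r,\Phi\rangle\big)dx-\frac i2\int\langle\tilde r,\Psi-\Phi\rangle\,dx .$$

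The last term is $O(\lambda^4/M^2)$ by eq. (25). For the first term, note that $\langle\tilde\varphi,\varphi\rangle=\langle\tilde\xi,\xi\rangle$ throughout the tube. Hence, at each point $X$,

$$\langle\tilde g,\Box g\rangle+\langle\Box\tilde g,g\rangle=2D\,\Box D\,\langle\tilde\xi,\xi\rangle-2D^2\langle\partial_\mu\tilde\varphi,\partial^\mu\varphi\rangle .$$

The first term is therefore $i\mathcal X/M$. ∎

**The susceptibility**

In eq. (23), $J_0$ and $J_1$ equal $\langle\tilde\xi,\xi\rangle+O(\lambda/M)$. They account for the normalization of the states at the two ends. The dynamical correction is $i$ times a hermitian form, as unitarity requires.

The second term of $\mathcal X$ is the WKB correction, a phase common to all matter states. The first term is the susceptibility. Replacing $\partial_\mu\varphi$ by its longitudinal part $-i(\partial_\mu t)H\varphi$ gives the estimate in Section 3 of [1]. The transversal derivatives were computed formally in [3]. Theorem 2 adds a bound on everything these expressions leave out.

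## 4. The range of the approximation when the matter energy is conserved

Theorem 2 shows that $\lambda\ll\sqrt M$ is sufficient. We now show that this scale is the true limit.

Let $H=w(X)\hat E$. Here $\hat E$ is a conserved energy, such as that of dust or conformal radiation, measured from the value which drives the background. The real smooth function $w$ is independent of $M$, and it is nonzero at some point of the initial slice where $D>0$.

On the spectral subspace $\hat E=Me$, eq. (18) holds with $H=0$ and with $W$ replaced by $W+2ew$. We assume the hypotheses of Section 3 uniformly for small $e$.

Let $S_e,D_e$ solve eq. (19) for this potential, and put $n_e=(\partial_xS_e)^{1/2}D_e$. The initial values of $S_e$ and $n_e$ are chosen independent of $e$. By the method of characteristics, these functions exist and are smooth in $(e,X)$ for small $e$.

Define $\tau=\partial_eS_e|_{e=0}$ and $\Sigma=\partial_e^2S_e|_{e=0}$. Both vanish at $x_0$, and differentiating the Hamilton-Jacobi equation gives

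$$\partial_t\tau=w,\qquad \partial_t\Sigma=-\partial_\mu\tau\,\partial^\mu\tau . \tag{26}$$

These are the two classical relations found in [1]. The first one gives $\varphi=e^{-i\tau\hat E}\xi$. The second identifies $\Sigma$ as the susceptibility.

**The validity of the approximation**

Define the error of the BFA and the effective spread by

$$\delta=\sup_{x\in I}\|U_+(x,x_0)\psi_B(x_0)-\psi_B(x)\|,\qquad \mathcal S^2=\big\langle\xi,\min(1,\hat E^4/M^2)\,\xi\big\rangle .$$

**Theorem 3.** *There is $e_0>0$, independent of $M$, with the following property. If the spectrum of $\hat E$ lies in $[-e_0M,e_0M]$, then for every unit vector $\xi$ and all $x\in I$,*

$$\big\|U_+(x,x_0)\psi_B(x_0)-\big[e^{-iMS_e}n_e\big]_{e=\hat E/M}\,\xi\big\|\le C/M , \tag{27}$$

*and*

$$c\,\mathcal S-C/M\ \le\ \delta\ \le\ C\,\mathcal S+C/M . \tag{28}$$

*In particular, $\delta\to0$ as $M\to\infty$ if and only if $\hat E/\sqrt M\to0$ in probability.*

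*Proof.* The construction of Section 2 commutes with $\hat E$. Apply eq. (22) for each $e$, with $H=0$ and $\lambda=1$, and integrate over the spectral measure of $\xi$. This gives eq. (27).

Write $S_e-S-e\tau=e^2v_e$. The function $v_e$ is smooth, it vanishes at $x_0$, and $v_0=\Sigma/2$. Put $\kappa=Me^2=E^2/M$. The squared distance between the wave in eq. (27) and $\psi_B(x)$ is the spectral average of

$$\int dq\,\Big[(n_e-n_0)^2+n_en_0\,\big|e^{-i\kappa v_e}-1\big|^2\Big]. \tag{29}$$

For the upper bound, the second term is at most $C\min(1,\kappa^2)$. The first is at most $Ce^2$, and $e^2=\kappa/M\le C[\min(1,\kappa^2)+M^{-2}]$.

For the lower bound, eq. (26) gives $\partial_x\Sigma=-w^2/\omega^3$ on the initial slice. We can therefore choose $e_0$ and a box $[x_0,x_0+\ell]\times\mathcal B$ on which $n_e\ge c$ and $c\le|\partial_xv_e|\le C$, for all $|e|\le e_0$.

Integrate eq. (29) over $x$, keep only this box, and use $|v_e|$ as the variable at fixed $q$. The result is at least

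$$c\int_0^{\ell'}|e^{-i\kappa v}-1|^2dv=2c\ell'\Big(1-\frac{\sin\kappa\ell'}{\kappa\ell'}\Big)\ge c'\min(1,\kappa^2)$$

for a fixed $\ell'>0$. The supremum over $x$ is at least the average over $x$. Together with eq. (27), this proves eq. (28). ∎

**Application to quantum cosmology**

Suppose that the background is driven by $N$ independent particles, each with a fixed nonzero energy variance. Then $M\propto N$, and the relative spread of the matter energy vanishes as $N^{-1/2}$.

Let the law of $\hat E/\sqrt M$ tend to a centered Gaussian of variance $\gamma>0$. By eq. (27), the overlap between the two evolutions is, up to $O(1/M)$, the spectral average of $\int n_en_0\,e^{-i\kappa v_e}dq$. This function is bounded and converges locally uniformly in $E/\sqrt M$. Therefore

$$\langle\psi_B(x),U_+(x,x_0)\psi_B(x_0)\rangle\ \longrightarrow\ \int dq\;\frac{n_0^2}{\sqrt{1+i\gamma\,\Sigma(x,q)}} . \tag{30}$$

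The modulus is less than one as soon as $\Sigma\ne0$ somewhere on the support of $n_0$. The discrepancy is thus not an overall phase.

For the state of the whole system, the BFA then fails by a finite amount, although the relative change of the gravitational kinetic energy tends to zero. The WKB form (27) meanwhile remains accurate. The two approximations therefore do not share the condition of validity proposed in [1]. There are three distinct levels:

| Description | Error | Allowed energy spread |
|---|---|---|
| Unitary background-free evolution | exponentially small in $M$ | any compatible with (H2) |
| One WKB wave for each energy | $O(1/M)$ | up to order $M$ |
| One background | of order $\mathcal S$, up to $O(1/M)$ | $\ll\sqrt M$, and no larger |

These results have definite limits. They concern models with a single constraint and a chosen clock $x$, so the local constraints of full superspace are not treated. Theorem 1 needs analyticity in $x$ and positivity of $A$. This excludes turning points, for which another representation is appropriate [18]. Sections 3 and 4 use a flat minisuperspace metric. The necessity of $\Delta E\ll\sqrt M$ is proved for conserved energy, while the sufficient condition (22) holds without a conservation law.

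## Appendix A. Unbounded operators

Assume that there is a self-adjoint $N\ge1$ such that all the forms $A(z)$ have domain $D(N)$. Assume also that $N^{-1}A(z)N^{-1}$ is bounded and holomorphic, with real part at least a positive constant on the rectangle. For eq. (16) one can take $N^2=1+\sum_jB_j$. The constants in these assumptions serve only to establish convergence and do not enter eq. (7).

Let $\mathcal H_s$ be the scale of spaces with norms $\|N^s\cdot\|$, and let $\Pi_k$ be the spectral projector on $N\le k$. The bounded operators $A_k=\Pi_kA\Pi_k$ satisfy (H1) and (H2) on $\Pi_k\mathcal H$, with the same $p$. We show that Theorem 1 passes to the limit $k\to\infty$.

**The splitting.** Let $\mathcal W$ consist of the functions $u\in L^2(0,d;\mathcal H_1)$ with $\dot u\in L^2(0,d;\mathcal H)$ and $u(d)=0$. The trace $u\mapsto u(0)$ maps $\mathcal W$ boundedly onto $\mathcal H_{1/2}$. It has the right inverse $f\mapsto(1-y/d)e^{-yN}f$, which commutes with $\Pi_k$.

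The form on the right of eq. (15) is bounded and coercive on $\mathcal W$. By the Lax-Milgram theorem, eq. (15) defines a bounded map $\Omega:\mathcal H_{1/2}\to\mathcal H_{-1/2}$, with $\Gamma\ge cN$.

Extend $\Omega_k$ by $N$ on the complement of $\Pi_k\mathcal H$. These maps obey the same bounds uniformly in $k$. By Céa's lemma, $\Omega_k\to\Omega$ and $\Omega_k^\dagger\to\Omega^\dagger$ strongly.

It follows that $\Gamma_k^{-1}\to\Gamma^{-1}$ strongly, and hence $\Gamma_k^{-1/2}\to\Gamma^{-1/2}$ strongly on $\mathcal H$. By uniform boundedness and density, the latter convergence also holds from $\mathcal H_{-1/2}$ to $\mathcal H$.

The maps (4) thus converge strongly from $\mathcal H_{1/2}\times\mathcal H_{-1/2}$ to $\mathcal H\oplus\mathcal H$. Their inverses (5) are uniformly bounded and the limit map is invertible, so the inverses converge strongly too.

**The evolution.** For data in $\mathcal H_1\times\mathcal H$ and a source in $L^2(I;\mathcal H)$, eq. (1) has a unique solution that is continuous in $\mathcal H_1\times\mathcal H$ [19].

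The energy $\|\Psi'\|^2+\langle\Psi,A_k\Psi\rangle$ bounds the truncated propagators on $\mathcal H_1\times\mathcal H$, uniformly in $k$ and in both directions. Since they conserve $J$, duality bounds them on $\mathcal H\times\mathcal H_{-1}$ as well.

If $\Psi$ is an exact solution, $\Pi_k\Psi$ solves the truncated equation with the source $-\Pi_kA(1-\Pi_k)\Psi$. This source tends to zero in $L^1(I;\mathcal H_{-1})$. The truncated solutions therefore converge in $\mathcal H\times\mathcal H_{-1}$ and, by interpolation, in $\mathcal H_{1/2}\times\mathcal H_{-1/2}$. Since $\|\mathcal U_k\|\le e^\theta$, we conclude that $\mathcal U_k\to\mathcal U$ strongly.

**The unitary propagators.** Divide $[x_0,x]$ into subintervals, and let $\theta_j$ be their contributions to eq. (7). By eq. (6), the ordered product of the $++$ blocks of $\mathcal U_k$ over these subintervals differs from $U_{+,k}(x,x_0)$ by at most $\prod_j\cosh\theta_j-1$. This tends to zero as the division is refined, uniformly in $k$.

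For a fixed division the product converges strongly as $k\to\infty$. Hence $U_{+,k}(x,x_0)$ converges strongly. So does its adjoint $U_{+,k}(x_0,x)$, by the same argument.

The limit $U_+$ is therefore unitary and obeys the composition law. It is the limit of products of blocks of $\mathcal U$, so it does not depend on the cutoff scheme. The same holds for $U_-$, and the inequalities of Theorem 1 pass to the limit.

Equation (13) follows from Duhamel's formula and $\|\mathcal U\|\le e^\theta$. The Proposition uses only the weak form (15), so its proof is unchanged. Sections 3 and 4 use only these results.

## References

[1] R. Parentani, *The background field approximation in (quantum) cosmology*, gr-qc/9803045.

[2] C. Kiefer and T. P. Singh, Phys. Rev. D 44 (1991) 1067.

[3] A. O. Barvinsky and C. Kiefer, *Wheeler-DeWitt equation and Feynman diagrams*, gr-qc/9711037.

[4] L. Chataignier and M. Krämer, *Unitarity of quantum-gravitational corrections to primordial fluctuations in the Born-Oppenheimer approach*, arXiv:2011.06426.

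[5] A. Semião and L. Chataignier, *Relating approaches to interacting quantum clocks and systems*, arXiv:2610.40791.

[6] G. Rosati and S. L. Cacciatori, *Validity domains for semiclassical time in quantum cosmology*, arXiv:2610.37696.

[7] S. Massar and R. Parentani, *Particle creation and non-adiabatic transitions in quantum cosmology*, gr-qc/9706008; *Unitary and non-unitary evolution in quantum cosmology*, gr-qc/9812045.

[8] G. Nenciu, Commun. Math. Phys. 152 (1993) 479.

[9] A. Martinez, J. Math. Phys. 35 (1994) 3889.

[10] G. Nenciu and V. Sordoni, *Semiclassical limit for multistate Klein-Gordon systems: almost invariant subspaces and scattering theory*, mp_arc 01-36.

[11] A. Joye and C.-E. Pfister, J. Math. Phys. 34 (1993) 454.

[12] V. Betz, A. Joye and S. Teufel, *Emergence of exponentially small reflected waves*, arXiv:0804.3717.

[13] C. Gérard and M. Wrochna, *Analytic Hadamard states, Calderón projectors and Wick rotation near analytic Cauchy surfaces*, arXiv:1706.08942.

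[14] A. Vilenkin, Phys. Rev. D 39 (1989) 1116.

[15] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §50 (transmission through a parabolic barrier).

[16] R. M. Wald, Phys. Rev. D 28 (1983) 2118; Phys. Rev. D 48 (1993) R2377.

[17] W. Kohn, Phys. Rev. 74 (1948) 1763.

[18] A. Coutant, arXiv:1404.5634 and arXiv:1504.08156.

[19] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Chapter 3, §8.
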